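\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bs}{\mathbf s}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mp}{Mp}

\begin{document}

\title{A sharp gap and a finiteness theorem for nearly extremal eutactic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect of a eutactic star is twice the amount by which the least weight of its holomorphic theta blocks exceeds the singular weight. Wang proved that stars of defect zero are root systems. We show that the same holds whenever the defect is less than $2/5$, and that this constant is optimal in every rank. We then prove that for each $c<1$ all but finitely many irreducible stars of defect at most $c$ are root systems, with no restriction on the rank or on the number of vectors. The threshold $1$ is also optimal.
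\end{abstract}

\maketitle

\section{Introduction and the statement of the main results}

Fix a positive definite integral lattice $L$ of rank $n\geq1$, write $L'$ for its dual, and put $V=L\otimes\RR$. A \textit{eutactic star} on $L$ is a family $\bs=(s_1,\dots,s_N)$ of nonzero vectors of $L'$, repetitions allowed, for which the map
$$
\iota_\bs:V\to\RR^N,\qquad x\mapsto\big((s_1,x),\dots,(s_N,x)\big)
$$
preserves inner products. We call the $s_j$ the \textit{members} of $\bs$ and $n$ its rank. Two stars are \textit{isomorphic} if an isometry of the ambient Euclidean spaces matches their members up to order and signs. A star is \textit{irreducible} if it does not split into two nonempty mutually orthogonal subfamilies. The subspace $\iota_\bs(V)$ determines $\bs$ up to isomorphism, and every rational subspace of $\RR^N$ that lies in no coordinate hyperplane comes from a star.

For $\tau\in\HH$ and $q=e^{2\pi i\tau}$, let $\eta(\tau)=q^{1/24}\prod_{k\geq1}(1-q^k)$ and
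$$
\vartheta(\tau,z)=\sum_{r\in\frac12+\ZZ}(-1)^{r-\frac12}q^{r^2/2}e^{2\pi irz},\qquad
\vartheta_\bs(\tau,\fz)=\prod_{j=1}^N\vartheta\big(\tau,(s_j,\fz)\big),\quad \fz\in L\otimes\CC .
$$
The products of $\vartheta_\bs$ with powers of $\eta$, possibly fractional, are the \textit{theta blocks} of Gritsenko, Skoruppa and Zagier \cite{GSZ}. They transform like Jacobi forms of index $L$. Their behaviour at infinity is governed by the function $B(x)=\frac12\operatorname{dist}(x,\frac12+\ZZ)^2$.

\begin{definition}
The \textit{defect} of $\bs$ is
$$
\delta(\bs)=N-n-24\min_{x\in V}\sum_{j=1}^NB\big((s_j,x)\big).
$$
\end{definition}

The theta block $\eta^{n+c-N}\vartheta_\bs$ has weight $(n+c)/2$, and it is holomorphic at infinity exactly when $c\geq\delta(\bs)$; see \eqref{eq:order} below. The defect is non-negative and additive over orthogonal sums. It vanishes exactly when $\bs$ is \textit{extremal}, that is, when $\bs$ yields a holomorphic Jacobi form of the singular weight $n/2$. It is less than $1$ exactly when $\bs$ yields a Jacobi cusp form of the critical weight $(n+1)/2$.

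We say that $\bs$ is \textit{of root type} if the $2N$ vectors $\pm s_j$ are distinct and form a reduced crystallographic root system. Such stars are extremal by the Macdonald identities \cite{Mac,GSZ}. Answering a question of Skoruppa, Wang proved that every extremal star is of root type \cite[Theorem 1.2 and its proof]{Wang}. Since then, Aoki and Kawanoue \cite{AK} have characterized finite and affine root systems by the supports of their denominators. Sun, Wang and Williams \cite{SWW} have extended Wang's theorem to theta quotients of singular weight.

These results treat the exactly extremal case. Here we ask how close to extremal a star can be without being a root system. Examples come from hyperplanes. Let $v\in\ZZ^{n+1}$ be primitive, of odd norm, and without zero coordinates. Its inner products with the points of $(\frac12+\ZZ)^{n+1}$ fill out $\frac12+\ZZ$. Hence the star $\bs_v$ attached to $v^\perp$ satisfies
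\begin{equation}\label{eq:example}
\delta(\bs_v)=1-\frac{3}{(v,v)}.
\end{equation}
It is irreducible, since $(s_i,s_j)=-v_iv_j/(v,v)\neq0$ for $i\neq j$. The vector $v=(2,1)$ gives defect $2/5$. For even $n$, the vector $v=(1,\dots,1)$ gives defect $1-3/(n+1)$.

\begin{theorem}\label{MTH1}
Let $\bs$ be a eutactic star with $\delta(\bs)<1$. Then $\delta(\bs)=1-6/m$ for an integer $m$ with at least two distinct prime factors. If $\delta(\bs)<2/5$, or equivalently
$$
\min_{x\in V}\sum_{j=1}^NB\big((s_j,x)\big)>\frac{N-n}{24}-\frac1{60},
$$
then $\bs$ is of root type. In every rank there is a star of defect $2/5$.
\end{theorem}

Our main result says that, up to finitely many exceptions, the conclusion persists under any bound smaller than $1$.

\begin{theorem}\label{MTH2}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $C$ such that every irreducible eutactic star of rank $n$ which is not of root type satisfies
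$$
\delta(\bs)\geq1-Cn^{-1/19}.
$$
\item Let $c<1$. Up to isomorphism, and in all ranks together, only finitely many irreducible eutactic stars with $\delta(\bs)\leq c$ are not of root type.
\end{enumerate}
\end{theorem}

By \eqref{eq:example}, the main term $1$ in (1) is optimal, and (2) fails if the hypothesis is weakened to $\delta(\bs)<1$. We do not claim that the exponent $1/19$ is optimal; by \eqref{eq:example} it cannot exceed $1$. Nor do we list the exceptions in (2), or decide which $m$ occur in Theorem \ref{MTH1} beyond the values $6,10,14,18,\dots$ given by \eqref{eq:example}.

Theorem \ref{MTH1} is deduced from the theorem of Serre and Stark \cite{SS} on modular forms of weight $1/2$. This follows Skoruppa's approach to Jacobi forms of critical weight \cite{Sko85,Sko08}. The same theorem is applied in a similar way in conformal field theory \cite{Kir}, where the numbers $1-6/m$ are the effective central charges of the minimal models. For Theorem \ref{MTH2} we start from an idea of Wang and Williams \cite{WW,Wang}, which is to add a form to its mirror image in one of its zero hyperplanes. In singular weight this sum is zero. In our situation it need not be, and we show that a nonzero sum restricts the size of the star.

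\section{A proof of Theorem \ref{MTH1}}

We write $\zeta^\ell=e^{2\pi i(\ell,\fz)}$, and $\ord h$ for the least exponent in a $q$-series $h$. Jacobi forms are taken on the full modular group, with a power of the multiplier system of $\eta$ as character. Let $\varphi$ be such a form, of weight $w$, whose index is an even positive definite lattice $M$ of rank $n$. Its theta decomposition is
\begin{equation}\label{eq:theta}
\varphi(\tau,\fz)=\sum_{\ell\in M'}h_\ell(\tau)\,q^{(\ell,\ell)/2}\zeta^\ell ,
\end{equation}
where $h_\ell$ depends only on $\ell$ modulo $M$. We put $h_\ell=0$ for $\ell\notin M'$. The vector $(h_\ell)$ transforms in weight $w-n/2$ under the dual Weil representation of $M$, twisted by the character (see \cite{Sko08}). We need two standard consequences.
\begin{itemize}
\item[(W1)] The span $\cH$ of the $h_\ell$ is a finite-dimensional $\Mp_2(\ZZ)$-module on which a congruence subgroup acts trivially.
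\item[(W2)] If $h_\ell\neq0$ and the integer $a$ is prime to the level of $M$, then $h_{a\ell}\neq0$.
\end{itemize}
Statement (W2) holds because matrices which are diagonal modulo the level act in the Weil representation, up to a scalar, by multiplying the indices by a diagonal entry \cite[Theorem 5.4]{Bor}.

We next recall the structure of modular forms of weight $1/2$. Let $k\geq1$. A function on $\ZZ/2k\ZZ$ is \textit{old} if it is a sum of functions each of which, for some prime $p$ with $p^2\mid k$, is supported on the multiples of $p$ and has period $2k/p$. It is \textit{new} if it is orthogonal to all old functions. Let $O_k=\{a\bmod 2k:a^2\equiv1\bmod4k\}$. For a character $\alpha$ of $O_k$ with $\alpha(-1)=1$, put
$$
\Theta_k^\alpha=\Big\{\sum_{x\in\ZZ}f(x)q^{x^2/4k}\;:\;f\text{ is new and }f(ax)=\alpha(a)f(x)\text{ for all }a\in O_k\Big\}.
$$
Skoruppa's refinement of the Serre--Stark theorem states the following \cite[Satz 1.8 and Satz 5.2]{Sko85}. \textit{The space of all holomorphic modular forms of weight $1/2$ on congruence subgroups is the direct sum of the $\Theta_k^\alpha$, and these are irreducible, pairwise non-isomorphic $\Mp_2(\ZZ)$-modules.}

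\begin{theorem}\label{th:cusp}
Let $\varphi$ be a nonzero Jacobi cusp form of index $M$ and weight $(n+1)/2$. Put $d=\dim\cH$ and $\mathcal E=\{\ord h:0\neq h\in\cH\}$. Then $\min\mathcal E=1/(4m)$ for an integer $m$ with at least two distinct prime factors. Moreover $|\mathcal E|=d\leq m^2$, and each element of $\mathcal E$ is a rational number in $(0,m^4]$ with denominator at most $4m$.
\end{theorem}

\begin{proof}
All elements of $\cH$ vanish at infinity, and hence at every cusp by (W1). So $\cH$ is the direct sum of finitely many of the $\Theta_k^\alpha$. Let $\Theta_m^\alpha$ be a summand with $m$ maximal. Every exponent occurring in $\cH$ has the form $x^2/4k$ with $x\neq0$ and $k\leq m$. The function equal to $\alpha$ on $O_m$ and to $0$ elsewhere is new, and it gives an element of order $1/(4m)$. Thus $\min\mathcal E=1/(4m)$.

Suppose that $m$ is $1$ or a prime power. Then $O_m=\{\pm1\}$, the character $\alpha$ is trivial, and the indicator function of $0$ is not old. Its orthogonal projection $f$ to the new functions is even and satisfies $f(0)=\|f\|^2\neq0$. So $\Theta_m^\alpha$ contains a form with nonzero constant term, a contradiction. In particular $m\geq6$, and $d\leq\sum_{k\leq m}(k+1)\leq m^2$.

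Finally, $\cH$ has a basis whose elements have distinct orders, so $|\mathcal E|=d$. The Wronskian of this basis is a nonzero holomorphic modular form with character on $\Mp_2(\ZZ)$. Its weight is $d/2+d(d-1)\leq d^2$ and its order is $\sum_{\lambda\in\mathcal E}\lambda$. By the valence formula this sum is at most $d^2/12\leq m^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH1}]
We regard $\phi=\eta^{n+1-N}\vartheta_\bs$ as a form of weight $(n+1)/2$ whose index is the even lattice $2L$, and expand it as in \eqref{eq:theta}. For $x\in V$, assign to a term $q^r\zeta^\ell$ the value
$$
r+(\ell,x)+\tfrac12(x,x)=r-\tfrac12(\ell,\ell)+\tfrac12(\ell+x,\ell+x).
$$
If no $(s_j,x)$ is an integer, then each factor of $\phi$ has a unique term minimizing $r+(\ell,x)$. The least value of a term of $\phi$ is therefore $\sum_jB((s_j,x))+(n+1-N)/24$. Taking the infimum over this dense set of $x$ gives
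\begin{equation}\label{eq:order}
\min_\ell\ord h_\ell=\frac{1-\delta(\bs)}{24}.
\end{equation}
If $\delta(\bs)<1$, then $\phi$ is a cusp form, and Theorem \ref{th:cusp} gives $\delta(\bs)=1-6/m$. The two smallest admissible values of $m$ are $6$ and $10$. So $\delta(\bs)<2/5$ forces $\delta(\bs)=0$, and then $\bs$ is of root type by Wang's theorem (see also Remark \ref{rem:wang}). The orthogonal sum of $\bs_{(2,1)}$ with $n-1$ copies of the star $(1)$ on $\ZZ$ has rank $n$ and defect $2/5$.
\end{proof}

\begin{remark}
The same gap holds when theta functions are allowed in the denominator. Suppose that such a theta quotient in $n$ variables, with a rational power of $\eta$ and positive definite index, is holomorphic, also at infinity, and has weight $w<n/2+1/5$. After multiplication by $\eta^{n+1-2w}$ it satisfies Theorem \ref{th:cusp} with $m<10$, hence with $m=6$. It is therefore a power of $\eta$ times a holomorphic theta quotient of singular weight. By \cite[Theorem 1.2]{SWW}, the latter is the superdenominator of an affine Lie superalgebra.
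\end{remark}

\section{A proof of Theorem \ref{MTH2}}

Let $\bs$ be a star with $\delta(\bs)=1-6/m<1$. We keep the notation $\phi$, $h_\ell$, $\cH$, $d$ and $\mathcal E$ of the previous section. The coefficient of the lowest power of $q$ in $\phi$ is
$$
\Delta(\fz)=\prod_{j=1}^N\big(\zeta^{s_j/2}-\zeta^{-s_j/2}\big).
$$
This product determines the members up to order and signs. Indeed, factors belonging to non-parallel members are coprime, and a polynomial $\prod_i(1-X^{a_i})$ determines the positive integers $a_i$. Consequently, an isometry $\sigma$ with $\Delta\circ\sigma=-\Delta$ permutes the members up to signs, and it satisfies $\phi\circ\sigma=-\phi$.

For a member $s$, let $\sigma_s$ be the reflection in $s^\perp$, and put $s^*=s/(s,s)$ and $u=s/|s|$. We call $s$ \textit{regular} if the following three conditions hold, and \textit{irregular} otherwise:
\begin{itemize}
\item[(R1)] $\Delta\circ\sigma_s=-\Delta$;
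\item[(R2)] $\Delta(\fz+2s^*)=\Delta(\fz)$;
\item[(R3)] no other member of the family is parallel to $s$.
\end{itemize}

\begin{lemma}\label{lem:regular}
If all members are regular, then $\bs$ is of root type.
\end{lemma}

\begin{proof}
By (R3) the vectors $\pm s_j$ are distinct, and each line contains at most one such pair. By (R1) they are permuted by every $\sigma_s$. By (R3) again, the zero hyperplanes of $\Delta$ parallel to $s_j^\perp$ are exactly those given by $(s_j,\fz)\in\ZZ$. By (R2), translation by $2s^*$ permutes them, so $2(s_j,s)/(s,s)\in\ZZ$.
\end{proof}

An irregular member $s$ has \textit{type} 1, 2 or 3 according to the first condition that fails. For a function $f$ of $\fz$, we let $f^\sharp(\fz)$ be $f(\fz)$, $f(\fz+s^*)$ or the directional derivative $\partial_uf(\fz)$ in the three respective cases, and we define
$$
D_sf=f^\sharp+f^\sharp\circ\sigma_s .
$$
For $f=\Delta$ and for $f=\phi$, the function $D_sf$ equals
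\begin{equation}\label{eq:D}
f+f\circ\sigma_s,\qquad f(\fz+s^*)-f(\fz-s^*),\qquad 2\partial_uf,
\end{equation}
respectively. Hence $D_s\Delta\neq0$, and so $D_s\phi\neq0$. The function $D_s\phi$ is invariant under $\sigma_s$. It vanishes on $s^\perp$, because $\phi$ vanishes where $(s,\fz)\in\ZZ$, and has a multiple zero along $s^\perp$ in type 3. On a series of the shape \eqref{eq:theta}, the operator $D_s$ replaces each coefficient $h_\ell$ by a constant linear combination of $h_\ell$ and $h_{\sigma_s\ell}$.

Two members are \textit{neighbours} if they are not orthogonal; in particular each member is its own neighbour. Let $U_s$ be the span of the neighbours of $s$. We first bound the number of irregular members that are far from each other, and then the dimension of $U_s$.

\begin{lemma}\label{lem:far}
Let $r_1,\dots,r_k$ be irregular members, no two of which have a common neighbour. Then $k<d$.
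\end{lemma}

\begin{proof}
The vectors $u_i=r_i/|r_i|$ are orthonormal. Write $\phi=\phi_0\phi_1\cdots\phi_k$, where for $i\geq1$ the factor $\phi_i$ is the product of the theta functions of the neighbours of $r_i$. Only $\phi_i$ depends on the coordinate along $u_i$. Therefore
$$
F=D_{r_1}\cdots D_{r_k}\phi=\phi_0\prod_{i=1}^kD_{r_i}\phi_i
$$
is nonzero, is invariant under each $\sigma_{r_i}$, and vanishes on each $u_i^\perp$. We have $F=\sum_\ell f_\ell\,q^{(\ell,\ell)/2}\zeta^\ell$, where $\ell$ runs over a lattice and $f_\ell\in\cH$ grows at most polynomially in $\ell$.

Choose $\nu$ orthogonal to all $u_i$ such that the functions $F_t=f_{\nu+t_1u_1+\dots+t_ku_k}$, for $t\in\RR^k$, are not all zero. For $\tau,\tau_1,\dots,\tau_k\in\HH$ put
$$
\Psi(\tau;\tau_1,\dots,\tau_k)=\sum_tF_t(\tau)\exp\big(\pi i(t_1^2\tau_1+\dots+t_k^2\tau_k)\big).
$$
Since $F_t$ is even in each $t_i$, this function is not identically zero. The vanishing of $F$ on $u_i^\perp$ gives $\sum_{t_i}F_t(\tau)q^{t_i^2/2}=0$ whenever the other coordinates of $t$ are fixed. Thus $\Psi=0$ when $\tau=\tau_i$.

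For generic $(\tau_1,\dots,\tau_k)$ we have obtained a nonzero element of $\cH$ which vanishes at $\tau_1,\dots,\tau_k$. If $\chi_1,\dots,\chi_d$ is a basis of $\cH$, then $\det(\chi_a(\tau_b))\neq0$ for generic $(\tau_1,\dots,\tau_d)$. Hence $k<d$.
\end{proof}

\begin{remark}\label{rem:wang}
If $\delta(\bs)=0$, then each $h_\ell/\eta$ is a holomorphic modular form of weight $0$, so $d=1$. Lemmas \ref{lem:regular} and \ref{lem:far} then recover Wang's theorem.
\end{remark}

For the next two lemmas we fix an irregular member $s$ and write $\sigma=\sigma_s$. The \textit{degree} of a monomial $\zeta^\ell$ is the real number $(\ell,u)$. Let $R_s$ be the number of distinct non-negative degrees of the terms of $D_s\Delta$. Implied constants below depend only on $\varepsilon>0$.

\begin{lemma}\label{lem:few}
We have $R_s\ll m^{8+\varepsilon}$.
\end{lemma}

\begin{proof}
Write $D_s\phi=\sum_\ell g_\ell\,q^{(\ell,\ell)/2}\zeta^\ell$ with $g_\ell\in\cH$, and let $S=\{\ell:g_\ell\neq0\}\subset L\otimes\QQ$. There is an integer $a_0\geq1$ such that
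\begin{equation}\label{eq:stable}
aS\subset S\quad\text{for all integers $a$ prime to $a_0$.}
\end{equation}
In type 1 this is (W2) for $D_s\phi$, which is a Jacobi form of index $2(L\cap\sigma L)$. In types 2 and 3, formula \eqref{eq:D} shows that $S$ consists of those $\ell$ with $h_\ell\neq0$ for which $2(\ell,s^*)\notin\ZZ$ or $(\ell,s^*)\neq0$, respectively. The numbers $(\ell,s^*)$ have a common denominator, so \eqref{eq:stable} follows from (W2) for $\phi$.

For $\nu$ in the orthogonal projection of $S$ to $u^\perp$, put
$$
\omega(\nu)=\min_t\big(\ord g_{\nu+tu}+t^2/2\big).
$$
Let $\cP$ be the set of all pairs $(\lambda,t)=(\ord g_{\nu+tu},t)\in\mathcal E\times\RR_{\geq0}$ for which $t$ attains this minimum, as $\nu$ varies. Suppose that $\zeta^{\nu+tu}$ occurs in $D_s\Delta$. Then it occurs in $D_s\phi$ with the lowest possible power of $q$, so $t$ attains the minimum. Thus $R_s\leq|\cP|$. For $Q\geq1$, let $\cP_Q$ be the set of pairs in $\cP$ for which the rational number $24(\lambda+t^2/2)$ has exact denominator $Q$.

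\smallskip
\textit{A lower bound for $|\cP_Q|$.} The number $\omega(\nu)+(\nu,\nu)/2$ is an exponent of $q$ in $D_s\phi$, so it lies in $\frac1{24}\ZZ$. By \eqref{eq:stable}, for $a$ prime to $a_0$ the number $\omega(a\nu)$ is defined, and
$$
24\,\omega(a\nu)\equiv-12a^2(\nu,\nu)\equiv a^2\cdot24\,\omega(\nu)\pmod{\ZZ}.
$$
Every unit modulo $Q$ is represented by such an $a$. So a nonempty $\cP_Q$ has at least as many elements as there are squares in $(\ZZ/Q\ZZ)^\times$. This gives
\begin{equation}\label{eq:lower}
|\cP_Q|\gg Q^{1-\varepsilon}\quad\text{if }\cP_Q\neq\emptyset.
\end{equation}

\smallskip
\textit{An upper bound for $|\cP_Q|$.} Since $D_s\phi$ is $\sigma$-invariant and vanishes on $u^\perp$, we have
$$
g_{\nu+tu}=g_{\nu-tu}\quad\text{and}\quad\sum_tg_{\nu+tu}\,q^{t^2/2}=0 .
$$
The leading terms in this sum must cancel, so $\omega(\nu)$ is attained at two different values of $|t|$. Each $(\lambda,t)\in\cP_Q$ therefore has a partner $(\lambda',t')\in\cP_Q$ with
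$$
\lambda+t^2/2=\lambda'+t'^2/2,\qquad\lambda\neq\lambda'.
$$
Fix $\lambda$ and $\lambda'$, and let $Y$ be $24Q$ times the product of their denominators. Then $Yt^2/2$ and $Yt'^2/2$ are integers. Let $\kappa$ be the positive squarefree integer in the rational square class of $Y/(2(s,s))$. As $t|s|$ and $t'|s|$ are rational, we have $Yt^2/2=\kappa x^2$ and $Yt'^2/2=\kappa x'^2$ with integers $x,x'\geq0$. They satisfy
$$
\kappa(x-x')(x+x')=Y(\lambda'-\lambda).
$$
By Theorem \ref{th:cusp}, the right side is a nonzero integer of absolute value at most $384\,Qm^6$. Its divisor $x+x'$ determines $t$. There are at most $m^4$ choices of $(\lambda,\lambda')$, so the standard bound for the divisor function gives
\begin{equation}\label{eq:upper}
|\cP_Q|\ll m^4(Qm)^\varepsilon.
\end{equation}

\smallskip
Since $\varepsilon$ is arbitrary, \eqref{eq:lower} and \eqref{eq:upper} show that $\cP_Q$ is empty unless $Q\ll m^{4+\varepsilon}$. Summing \eqref{eq:upper} over these $Q$ proves the lemma.
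\end{proof}

\begin{lemma}\label{lem:many}
We have $\dim U_s\leq3R_s+1$.
\end{lemma}

\begin{proof}
Put $b=\dim U_s$; we may assume $b\geq2$. We shall find many different degrees by passing through a chain of faces of a Newton polytope. In this proof monomials may carry a nonzero coefficient, and $f^\sigma$ means $f\circ\sigma$.

The factors of $\Delta$ with $(s_j,u)=0$ are homogeneous of degree $0$, and multiplication by them commutes with $D_s$. Deleting them does not change the degrees occurring in $D_s\Delta$. So let $j$ run only over the neighbours of $s$, with signs chosen so that $a_j=(s_j,u)>0$. Put
$$
P=\prod_j\big(\xi_j\zeta^{s_j/2}-\xi_j^{-1}\zeta^{-s_j/2}\big),
$$
where $\xi_j=e^{\pi i(s_j,s^*)}$ in type 2 and $\xi_j=1$ otherwise. In types 1 and 2, the number $R_s$ counts the non-negative degrees in $P+P^\sigma\neq0$. In type 3 it counts those in $\partial_uP$, and $P^\sigma=-P$.

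\smallskip
\textit{The flag.} Consider the formal series
$$
\Lambda=\sum_j\Big(\log\big(1-\xi_j^{-2}\zeta^{-s_j}\big)-\log\big(1-\xi_j^2\zeta^{\sigma s_j}\big)\Big).
$$
Its terms have negative degree, and each exponent lies in some $\RR u+\RR s_j$. Choose a flag $\RR u=W_1\subset W_2\subset\dots\subset W_b=U_s$ of subspaces spanned by neighbours of $s$, with $\dim W_i=i$. If $\Lambda\neq0$, choose it so that $W_2$ contains the exponent of a nonzero term of $\Lambda$. Put
$$
A_i=\prod_{s_j\in W_i}\big(1-\xi_j^{-2}\zeta^{-s_j}\big),\qquad
A_i'=\prod_{s_j\in W_i}\big(1-\xi_j^{2}\zeta^{\sigma s_j}\big),\qquad
w_i=\frac12\sum_{s_j\in W_i}a_j .
$$
Then $0<w_1<\dots<w_b$. Since $\sigma W_i=W_i$, the series $\Lambda_i=\log(A_i/A_i')$ consists of exactly those terms of $\Lambda$ whose exponents lie in $W_i$.

\smallskip
\textit{The faces.} Starting from $P_b=P$, we construct polynomials
$$
P_i=Z_i\prod_{s_j\in W_i}\big(\xi_j\zeta^{s_j/2}-\xi_j^{-1}\zeta^{-s_j/2}\big),\qquad i=b,\dots,1,
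$$
where $Z_i$ is a monomial whose degree we call $c_i$. Given $P_i$, take a real linear form $y$ on $V$ that vanishes on $W_{i-1}$ but not on $W_i$. Let $P_{i-1}$ be the sum of the terms of $P_i$ whose exponents maximize $y$. It has the required shape, with
$$
c_{i-1}=c_i+\gamma_i,\qquad \gamma_i=\frac12\sum_{s_j\in W_i\setminus W_{i-1}}\operatorname{sgn}(y(s_j))\,a_j,\qquad|\gamma_i|\leq w_i-w_{i-1}.
$$
We choose the sign of $y$ so that $c_i\gamma_i\leq0$. Because $y\circ\sigma=y$, this construction commutes with $\sigma$, and every term of $P_i+P_i^\sigma$ is a term of $P+P^\sigma$.

Put $T_i=w_i+|c_i|$. By the choice of sign,
$$
T_i-T_{i-1}=
\begin{cases}
w_i-w_{i-1}+|\gamma_i|&\text{if }|c_i|\geq|\gamma_i|,\\
w_i-w_{i-1}-|\gamma_i|+2|c_i|&\text{if }|c_i|<|\gamma_i|.
\end{cases}
$$
So $T_i\geq T_{i-1}$, and equality forces $c_i=0\neq c_{i-1}$. Hence the sequence $(T_i)$ takes each value at most twice, and it is strictly increasing on the set of $i$ with $c_i=0$.

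\smallskip
\textit{The count.} We have $P_i=X_iA_i$ and $P_i^\sigma=X_i'A_i'$, with monomials $X_i$ and $X_i'$ of degrees $w_i+c_i$ and $w_i-c_i$. In type 3 we have $P_i^\sigma=-P_i$, so all $c_i$ vanish. The $b$ distinct positive degrees $T_i$ then occur in $\partial_uP$, and $b\leq R_s$.

In types 1 and 2, call an index $i\geq2$ \textit{cancelling} if $X_i'=-X_i$; this implies $c_i=0$. If $i$ is not cancelling, then the top degree of $P_i+P_i^\sigma$ is $T_i$. So at most $2R_s$ indices are not cancelling.

If $\Lambda=0$, then $P^\sigma=XP$ for a monomial $X$ of degree $0$. Applying $\sigma$ again gives $X^2=1$, and $X=1$ since $P+P^\sigma\neq0$. Then $P_i^\sigma=P_i$ for all $i$, and no index is cancelling.

If $\Lambda\neq0$, then $\Lambda_i\neq0$ for $i\geq2$, and its top degree $\mu_i<0$ is non-decreasing in $i$. For a cancelling index,
$$
P_i+P_i^\sigma=X_iA_i'\big(\exp(\Lambda_i)-1\big)
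$$
has top degree $T_i+\mu_i$. This number is non-negative, because the degrees in a $\sigma$-invariant polynomial are symmetric about $0$. It is strictly increasing along the cancelling indices, so there are at most $R_s$ of them. Altogether $b-1\leq3R_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH2}]
(1) Let $\bs$ be irreducible and not of root type. By Theorem \ref{MTH1} we may assume $\delta(\bs)=1-6/m$. By Lemma \ref{lem:regular} there are irregular members. Let $V_0$ be their span, and let $\beta$ be the largest value of $\dim U_s$ for irregular $s$. Lemmas \ref{lem:few} and \ref{lem:many} give $\beta\ll m^{8+\varepsilon}$.

Let $r$ be a regular member with an irregular neighbour $s$. The reflection $\sigma_r$ permutes the members up to signs and preserves regularity. So $\sigma_rs$ is, up to sign, an irregular member. As $r$ is a multiple of $s-\sigma_rs$, we obtain
$$
r\in V_0\quad\text{and}\quad U_r\subset U_s+\sigma_rU_s .
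$$
Thus each member either lies in $V_0$ or is orthogonal to it. Irreducibility gives $V_0=V$. Every member $r$ then has an irregular neighbour, and so $\dim U_r\leq2\beta$.

Take a maximal family $r_1,\dots,r_k$ as in Lemma \ref{lem:far}. For each $i$ choose a basis of $U_{r_i}$ consisting of members, and let $\mathcal B$ be the union of these bases, so that $|\mathcal B|\leq k\beta$. By maximality, any irregular member $s$ has a neighbour in some $U_{r_i}$. It is therefore a neighbour of some $r\in\mathcal B$, that is, $s\in U_r$. Since the irregular members span $V$,
$$
n\leq\sum_{r\in\mathcal B}\dim U_r\leq2k\beta^2\leq2m^2\beta^2\ll m^{18+2\varepsilon}.
$$
Taking $\varepsilon=1/2$ gives $1-\delta(\bs)=6/m\leq Cn^{-1/19}$.

\smallskip
(2) By (1), the stars in question have bounded rank. For such a star, choose $x\in L$ with $(s_j,x)\neq0$ for all $j$. Then $\phi(\tau,zx)$ is a holomorphic theta block in one variable $z$, with $N$ theta factors and weight $(n+1)/2$. By \cite[Section 4]{GSZ}, the weight of such a block is at least $c_1\log N$ for an absolute constant $c_1>0$. So $N$ is bounded too.

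It remains to fix $n$ and $N$ and to exclude an infinite sequence of distinct rational subspaces $V_i\subset\RR^N$ of dimension $n$ that define stars of defect $\delta_i\leq c$. We use a standard limit argument for subtori (compare \cite{GK}). Put $K_i=V_i^\perp\cap\ZZ^N$. After passing to a subsequence, each vector of $\ZZ^N$ lies either in all but finitely many $K_i$ or in only finitely many. The vectors of the first kind form a primitive sublattice $K$. It is finitely generated, so $V_\infty=K^\perp$ contains $V_i$ for large $i$. The $V_i$ are distinct, so $\dim V_\infty\geq n+1$. The space $V_\infty$ defines a star, and its defect $\delta_\infty$ is non-negative by Theorem \ref{MTH1}.

A character of $\RR^N/\ZZ^N$ which is nontrivial on the image of $V_\infty$ is nontrivial on the image of $V_i$ for all large $i$. By Weyl's criterion, the latter subtori become equidistributed in the former. Hence the minimum of the continuous periodic function $\sum_jB(x_j)$ on $V_i$ tends to its minimum on $V_\infty$. This means that
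$$
n+\delta_i\longrightarrow\dim V_\infty+\delta_\infty\geq n+1,
$$
which contradicts $\delta_i\leq c<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
H.~Aoki and H.~Kawanoue.
A characterization of root systems from the viewpoint of denominator formulae.
arXiv:2503.03605, 2025.

\bibitem{Bor}
R.~E. Borcherds.
Reflection groups of Lorentzian lattices.
\emph{Duke Math. J.}, 104:319--366, 2000.

\bibitem{GK}
V.~Giri and N.~Kravitz.
The structure of Lonely Runner spectra.
arXiv:2304.01462, 2023.

\bibitem{GSZ}
V.~Gritsenko, N.-P. Skoruppa, and D.~Zagier.
Theta blocks.
\emph{J. Eur. Math. Soc.}, published online 2024; arXiv:1907.00188.

\bibitem{Kir}
E.~B. Kiritsis.
Proof of the completeness of the classification of rational conformal theories with $c=1$.
\emph{Phys. Lett. B}, 217:427--430, 1989.

\bibitem{Mac}
I.~G. Macdonald.
Affine root systems and Dedekind's $\eta$-function.
\emph{Invent. Math.}, 15:91--143, 1972.

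\bibitem{SS}
J.-P. Serre and H.~M. Stark.
Modular forms of weight $1/2$.
In \emph{Modular functions of one variable VI}, Lecture Notes in Math. 627, pages 27--67. Springer, 1977.

\bibitem{Sko85}
N.-P. Skoruppa.
\emph{\"Uber den Zusammenhang zwischen Jacobiformen und Modulformen halbganzen Gewichts}.
Bonner Math. Schriften 159, 1985.

\bibitem{Sko08}
N.-P. Skoruppa.
Jacobi forms of critical weight and Weil representations.
In \emph{Modular forms on Schiermonnikoog}, pages 239--266. Cambridge Univ. Press, 2008; arXiv:0707.0718.

\bibitem{SWW}
K.~Sun, H.~Wang, and B.~Williams.
Singular automorphic products and BKM algebras.
arXiv:2609.15658, 2026.

\bibitem{Wang}
H.~Wang.
There are no extremal eutactic stars other than root systems.
First posted on arXiv in February 2023.

\bibitem{WW}
H.~Wang and B.~Williams.
On the non-existence of singular Borcherds products.
arXiv:2301.13367, 2023.

\end{thebibliography}

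\end{document}
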